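\documentclass{amsart}
\usepackage{amsthm,amssymb,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
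\newcommand{\rE}{\mathrm{E}}
\newcommand{\rf}{\mathrm{f}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Hmo}{\mathrm{Hmo}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\nuc}{\mathrm{nuc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TPb}{\overline{TP}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[NC motives beyond the smooth and proper case]{Noncommutative motives in positive characteristic beyond the smooth and proper case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of positive characteristic, Tabuada proved that the numerical motives of smooth proper dg categories are semi-simple and that their endomorphisms have rational zeta functions. We remove both hypotheses on the dg category. In their place we ask that the bimodules be nuclear (=trace-class), which is automatic in the smooth proper case. The relevant cohomology is then infinite-dimensional in general, and the required finiteness comes from a Borel--Dwork theorem for power series in noncommuting variables. First, we show that finitely many nuclear bimodules between arbitrary dg categories generate, modulo numerical equivalence, a finite-dimensional semi-simple algebra. Next, we embed the noncommutative numerical motives into an abelian semi-simple category in which every dg category with a nuclear endomorphism has a motive. We then prove that every nuclear endomorphism has a rational zeta function; Dwork's theorem for arbitrary varieties is a special case. Lastly, we obtain a finiteness theorem for numerical Grothendieck groups.
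\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries}
We fix a field $k$ of characteristic $p>0$. We write $W$ for the ring of $p$-typical Witt vectors of the perfect closure of $k$, $K$ for $W[1/p]$, and $v_p$ for the $p$-adic valuation.

\subsection{Dg categories}
Our notation is that of \cite[\S1]{Tab}; for background see \cite{Keller,book}. Thus $\cD_c(\cA)$ is the category of perfect right modules over a small dg category $\cA$, and $\rep(\cA,\cA')$ is the category of those $\cA$-$\cA'$-bimodules $\rB$ for which every $\rB(x,-)$ is perfect. Their isomorphism classes are the morphisms of the symmetric monoidal category $\Hmo(k)$. Passing to Grothendieck groups gives the category $\Hmo_0(k)$, through which every symmetric monoidal additive invariant factors \cite[\S2.3]{book}. We compose from left to right: $\rB\rB':=\rB\otimes^{\bf L}_{\cA'}\rB'$. A module or bimodule is {\em pseudo-perfect} if all its values have finite-dimensional total cohomology.

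The category of noncommutative numerical motives $\NNum(k)_\bbQ$ is built from the smooth proper dg categories; see \cite[\S1.2]{Tab}. In this article, a dg category is assumed to be smooth or proper only when we say so.

\subsection{Nuclear bimodules}
\begin{definition}\label{def:nuclear}
A bimodule $\rB\in\rep(\cA,\cA')$ is {\em nuclear} if there exist a dg category $\cL$, a bimodule $\rE\in\rep(\cA\otimes\cL,k)$, and a module $\rC\in\cD_c(\cL\otimes\cA')$, such that $\rB$ is the following composition in $\Hmo(k)$:
$$\cA\xrightarrow{\id\otimes\rC}\cA\otimes\cL\otimes\cA'\xrightarrow{\rE\otimes\id}\cA'\,.$$
We call $(\cL,\rE,\rC)$ a {\em presentation} of $\rB$, and fix one for each nuclear bimodule.
\end{definition}
This is the usual notion of a trace-class morphism in a symmetric monoidal category; see Stolz--Teichner \cite{ST}. Such morphisms are central to Efimov's work \cite{Efimov} on localizing motives. A composition in $\Hmo(k)$ is nuclear as soon as one of its factors is.

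\begin{example}\label{ex:nuclear}
\begin{itemize}
\item[(i)] If $\cA$ is proper, then every perfect bimodule $\rB$ is nuclear: take $\cL=\cA^\op$, $\rC=\rB$, and for $\rE$ the diagonal bimodule.
\item[(ii)] If $\cA'$ is smooth, then every pseudo-perfect bimodule $\rB$ is nuclear: take $\cL=(\cA')^\op$, $\rE=\rB$, and for $\rC$ the diagonal bimodule.
\item[(iii)] If $\cA$ or $\cA'$ is smooth and proper, then every object of $\rep(\cA,\cA')$ is nuclear.
\item[(iv)] Let $\cA'$ be proper. Consider the bimodules $L\boxtimes P$, where $L$ is a pseudo-perfect left $\cA$-module and $P\in\cD_c(\cA')$. Every object of the thick subcategory which they generate is nuclear. Indeed, let $\cL$ be the full dg category on cofibrant models of the finitely many $L$'s involved, and put $\rE(x,L)=L(x)$. The resulting functor $\cD_c(\cL\otimes\cA')\to\cD(\cA^\op\otimes\cA')$ is fully faithful, because properness gives ${\bf R}\Hom(L,L')\otimes\cA'(y,y')\simeq{\bf R}\Hom(L,L'\otimes\cA'(y,y'))$. Hence its image is thick.
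\end{itemize}
\end{example}

\subsection{Traces}
Let $\rB_j\in\rep(\cA_j,\cA_{j+1})$, for $j\in\bbZ/n$, be nuclear bimodules with presentations $(\cL_j,\rE_j,\rC_j)$. The Hochschild complex $HH(\cA_1;\rB_1\cdots\rB_n)$ is the derived coend, over all the variables $x_j$ and $L_j$, of $\bigotimes_j\rE_j(x_j,L_j)\otimes\rC_j(L_j,x_{j+1})$. In other words, it is the following endomorphism of $k$ in $\Hmo(k)$:
\begin{equation}\label{eq:ring}
k\xrightarrow{\otimes_j\rC_j}\bigotimes_{j=1}^n(\cL_j\otimes\cA_{j+1})\simeq\bigotimes_{j=1}^n(\cA_j\otimes\cL_j)\xrightarrow{\otimes_j\rE_j}k\,.
\end{equation}
The middle isomorphism moves the last tensor factor to the front. In particular, a nuclear bimodule $\rB\in\rep(\cA,\cA)$ has a {\em trace}
$$\tr(\rB):=\sum_i(-1)^i\dim HH_i(\cA;\rB)\in\bbZ\,,$$
and $\tr(\rB_1\cdots\rB_n)$ is invariant under cyclic permutations. When $\cA$ is smooth and proper, $\tr(\rB)$ is the categorical trace; see \cite[Prop.~2.26]{book}.

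\begin{lemma}\label{lem:growth}
To each composable pair $(\rB,\rB')$ of nuclear bimodules one can attach an integer $\gamma(\rB,\rB')\geq1$ in such a way that, for all $\rB_1,\ldots,\rB_n$ as above,
$$|\tr(\rB_1\cdots\rB_n)|\leq\prod_{j\in\bbZ/n}\gamma(\rB_j,\rB_{j+1})\,.$$
\end{lemma}
\begin{proof}
The module $\rC$ is a direct summand of an iterated extension of shifts of the modules represented by a finite list of objects $(L_a,y_a)$. Fix such a list for every presentation, and put $\gamma(\rB,\rB'):=1+\sum_{a,b}\dim H^\ast\rE'(y_a,L'_b)$. The complex \eqref{eq:ring} is an exact functor of each $\rC_j$. It is therefore a direct summand of an iterated extension of shifts of the complexes $\bigotimes_j\rE_{j+1}(y_{a_j},L_{a_{j+1}})$, one for each choice of $(a_1,\ldots,a_n)$. This bounds the dimension of its total cohomology.
\end{proof}

\begin{notation}\label{not:N}
Let $\bbQ\langle x\rangle^+$ be the free non-unital algebra on letters $x_1,\ldots,x_r$. All words $w$ in these letters are non-empty, and $|w|$ denotes the length. Let $\tau$ be a linear form on $\bbQ\langle x\rangle^+$ satisfying $\tau(ww')=\tau(w'w)$. The elements $z$ such that $\tau(zw)=0$ for every word $w$ form a two-sided ideal. We denote the quotient by $\cN(\tau)$, and the subgroup generated by the words by $\cN(\tau)_\bbZ$.

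Let $S=\{\rB_1,\ldots,\rB_r\}$ be a finite set of nuclear bimodules, with arbitrary sources and targets. A word $w=x_{i_1}\cdots x_{i_n}$ is {\em closed} if the target of $\rB_{i_j}$ is the source of $\rB_{i_{j+1}}$ for all $j\in\bbZ/n$. Put $\tau_S(w):=\tr(\rB_{i_1}\cdots\rB_{i_n})$ if $w$ is closed, and $\tau_S(w):=0$ otherwise. We call $\cN_S:=\cN(\tau_S)$ the {\em algebra generated by $S$ modulo numerical equivalence}, and write $\rB_i$ also for the class of $x_i$.
\end{notation}

\subsection{Completely continuous matrices}\label{sub:matrices}
Let $I=I_+\amalg I_-$ be a countable set. Given an $I\times I$ matrix $M$ with entries in $W$, let $\rho_m(M)$ be the number of its rows which are non-zero modulo $p^m$. Let $\cK$ be the set of block diagonal matrices $M=(M_+,M_-)$ such that $\rho_m(M)<\infty$ for all $m$. It is a non-unital $W$-algebra with a supertrace $\str(M):=\tr(M_+)-\tr(M_-)\in W$, and $\str(MM')=\str(M'M)$.

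\begin{lemma}\label{lem:twosided}
Given $M,M'\in\cK$, the image of $M\cK M'$ in $\cK/p^m\cK$ can be generated, as a $W$-module, by $\rho_m(M)\rho_m(M')$ elements.
\end{lemma}
\begin{proof}
Work modulo $p^m$. A row of $MzM'$ vanishes if the corresponding row of $M$ does, and every row is a linear combination of the non-zero rows of $M'$. So the image lies in a module with $\rho_m(M)\rho_m(M')$ generators. Over $W$, passing to a submodule does not increase the number of generators.
\end{proof}

\begin{lemma}\label{lem:Fredholm}
Let $z\in\cK\otimes_W\overline{K}$. If $\str(z^n)$ is equal to a constant $\mu$ for all $n\gg0$, then $\mu\in\bbZ$ and $\str(z)=\mu$.
\end{lemma}
\begin{proof}
The blocks $z_\pm$ are completely continuous endomorphisms of Banach spaces over a finite extension of $K$. By Serre \cite{Serre}, the series
$$\det(1-tz_\pm)=\exp\Big(-\sum_{n\geq1}\tr(z_\pm^n)\frac{t^n}{n}\Big)$$
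are entire, so they are products of linear factors. Hence $\str(z^n)=\sum_\alpha\mu_\alpha\alpha^n$ for all $n\geq1$, where the $\mu_\alpha$ are non-zero integers and the $\alpha$ are distinct non-zero elements of $\overline{K}$, finite in number or tending to $0$. The meromorphic function $\sum_n\str(z^n)t^n=\sum_\alpha\mu_\alpha\frac{\alpha t}{1-\alpha t}$ differs from $\frac{\mu t}{1-t}$ by a polynomial. Comparing poles and residues, we see that either $\mu=0$ and there is no $\alpha$, or the only $\alpha$ is $1$ and $\mu_1=\mu$.
\end{proof}

\section{Topological periodic cyclic homology}
The results of \cite{Tab} rest on the K\"unneth theorem of Blumberg--Mandell \cite{BM}, which makes the topological periodic cyclic homology $TP$ of a smooth proper dg category finite-dimensional after inverting $p$. For general dg categories we have the following substitute.

\begin{theorem}[Trace formula]\label{thm:trace}
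Let $S=\{\rB_1,\ldots,\rB_r\}$ be a finite set of nuclear bimodules. There exist a set $I$ and matrices $M_1,\ldots,M_r\in\cK$ such that
$$\tau_S(x_{i_1}\cdots x_{i_n})=\str(M_{i_1}\cdots M_{i_n})$$
for every word. Moreover $\rho_m(M_i)\leq\rho_m(\rB_i)$, where $\rho_m(\rB_i)$ is an integer which depends on $m$ and $\rB_i$ but not on $S$.
\end{theorem}

\subsection*{Proof of Theorem \ref{thm:trace}}
Presentations and traces are preserved by extension of the base field, so we may take $k$ to be perfect. By B\"okstedt periodicity and its equivariant refinement (see \cite[\S IV.4]{NS} and \cite[\S6]{BMS}), we have
$$\pi_\ast THH(k)=k[\sigma]\,,\qquad\pi_\ast THH(k)^{hS^1}=W[\sigma,u]/(\sigma u-p)\,,$$
where $\sigma$ has degree $2$ and $u$ is a complex orientation. Define
$$\TPb(\cA):=\big(THH(\cA)[\sigma^{-1}]\big)^{hS^1}\,,\qquad R:=\TPb(k)\,.$$
Variants of $TP$ of this kind are known, and we claim no novelty for the next proposition. In particular, Kaledin \cite{Kaledin1,Kaledin2} related $THH[\sigma^{-1}]$ to co-periodic cyclic homology, and Mao \cite{Mao} studied a de-completion of $TP$.

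\begin{proposition}\label{prop:monoidal}
We have $\pi_\ast R=W[\sigma^{\pm1}]$, and $\TPb$ induces an additive symmetric monoidal functor from $\Hmo_0(k)$ to the homotopy category of $p$-complete $R$-modules, equipped with the completed tensor product $\cotimes$.
\end{proposition}
\begin{proof}
Let $N$ be a $THH(k)$-module in spectra with $S^1$-action. The skeletal filtration of $BS^1$ and the Thom isomorphism show that $N^{hS^1}$ is $u$-complete and that $N^{hS^1}/u\simeq N$. Put $T:=THH(k)[\sigma^{-1}]$. Since $u=p\sigma^{-1}$ in $\pi_\ast R$, we see that $R/p\simeq T$, that $\TPb(\cA)$ is $p$-complete, and that $\TPb(\cA)\otimes_RT\simeq THH(\cA)[\sigma^{-1}]$. As $\pi_\ast T=k[\sigma^{\pm1}]$ is even, this gives the formula for $\pi_\ast R$.

The functor $\TPb$ is a lax symmetric monoidal additive invariant because $THH$ is one. After applying $-\otimes_RT$, the map $\TPb(\cA)\cotimes\TPb(\cA')\to\TPb(\cA\otimes\cA')$ becomes the K\"unneth equivalence for $THH$ over $THH(k)$, with $\sigma$ inverted. Both sides being $p$-complete, the map is an equivalence.
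\end{proof}

The homotopy groups of $\TPb(\cA)$ may have unbounded torsion. The next two lemmas deal with this. Call a $W$-module {\em reduced} if it has no non-zero divisible submodule.

\begin{lemma}\label{lem:reduced}
If $G$ and $G'$ are reduced $W$-modules, then $\Tor_1^W(G,G')$ and the torsion submodule of $G\otimes_WG'$ are reduced.
\end{lemma}
\begin{proof}
These are classical facts of abelian group theory \cite{Fuchs}; we recall the arguments. The functor $\Tor_1(-,G')$ is left exact, commutes with filtered colimits, and vanishes on torsion-free modules. Hence, for each $\theta\in\Tor_1(G,G')$, there is a smallest submodule $G_\theta\subseteq G$ of finite length such that $\theta\in\Tor_1(G_\theta,G')$. We have $G_{p\theta}\subseteq pG_\theta$. So, if $D\subseteq\Tor_1(G,G')$ is divisible, then $\sum_{\theta\in D}G_\theta$ is divisible. This sum is therefore zero, and so is $D$.

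The torsion submodule of $G\otimes G'$ is an extension of $(G/G_{\mathrm{tors}})\otimes G'_{\mathrm{tors}}$ by $G_{\mathrm{tors}}\otimes G'$. It suffices to show that $H\otimes Q$ is reduced whenever $H$ is reduced and torsion, and $Q$ is arbitrary. Choose a basic submodule $Q_0\subseteq Q$, that is, a pure submodule which is a direct sum of cyclic modules and has divisible quotient \cite[\S16]{Kaplansky}. Then $H\otimes Q\simeq H\otimes Q_0$ is a direct sum of modules of the form $H$ or $H/p^j$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $X$ and $Y$ be $p$-complete $R$-modules. Every element of $\pi_0(Y\cotimes X)$ is the sum of a multiple of $p$, of a torsion element, and of finitely many products $\eta\otimes\xi$ with $\eta\in\pi_\epsilon Y$, $\xi\in\pi_{-\epsilon}X$ and $\epsilon\in\{0,1\}$.
\end{lemma}
\begin{proof}
Put $G_n:=\pi_n(Y\otimes_RX)$. The graded ring $\pi_\ast R$ has global dimension one, so there are exact sequences
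$$0\too\bigoplus_{\epsilon=0,1}\pi_\epsilon Y\otimes_W\pi_{n-\epsilon}X\too G_n\too\bigoplus_{\epsilon=0,1}\Tor_1^W(\pi_\epsilon Y,\pi_{n-1-\epsilon}X)\too0\,.$$
The homotopy groups of a $p$-complete spectrum are reduced. By Lemma \ref{lem:reduced}, we get $\Hom_\bbZ(\bbZ/p^\infty,G_{-1})=0$, whence $\pi_0(Y\cotimes X)\simeq\Ext^1_\bbZ(\bbZ/p^\infty,G_0)$. The cokernel of the map from $G_0$ to this group is $\Ext^1_\bbZ(\bbZ[1/p],G_0)$, which is $p$-divisible. So, modulo $p$, our element comes from $G_0$.

Since $Y$ is a filtered colimit of perfect $R$-modules, an element of $G_0$ comes from $\pi_0(P\otimes_RX)$ for some map $P\to Y$ with $P$ perfect. As $\pi_\ast R$ is a graded principal ideal domain, $P$ is a finite sum of shifts of $R$ and of the modules $R/p^j$. Summands of the first kind contribute products $\eta\otimes\xi$, and those of the second kind contribute torsion elements.
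\end{proof}

We can now finish the proof. Let $\cA'_i$ be the target of $\rB_i$. By Proposition \ref{prop:monoidal}, the module $\rC_i$ gives a class $c_i\in\pi_0(\TPb(\cL_i)\cotimes\TPb(\cA'_i))$. Apply Lemma \ref{lem:approx} repeatedly. We obtain a countable set $I_i$ and, for $a\in I_i$, an integer $v_a\geq0$ and classes $\eta_a$ and $\xi_a$ of degrees $\epsilon_a$ and $-\epsilon_a$, with the following properties. For every $m$, the number $\rho_m(\rB_i):=\#\{a\in I_i\mid v_a<m\}$ is finite, and
\begin{equation}\label{eq:expansion}
c_i\equiv\sum_{a\in I_i,\,v_a<m}p^{v_a}\,\eta_a\otimes\xi_a\qquad\text{modulo torsion and multiples of }p^m\,.
\end{equation}
These choices involve $\rB_i$ alone. Put $I:=\coprod_iI_i$, divided into $I_+$ and $I_-$ according to the parity $\epsilon_a$. For $a\in I_i$ and $b\in I_j$, define $\langle\xi_a,\eta_b\rangle\in\pi_{\epsilon_b-\epsilon_a}R$ by applying $\TPb(\rE_j)$ to $\xi_a\otimes\eta_b$ if the target of $\rB_i$ is the source of $\rB_j$, and as zero otherwise. This element lies in $W$ if $\epsilon_a=\epsilon_b$, and vanishes if not. Let the $(a,b)$-entry of $M_i$ be $p^{v_a}\langle\xi_a,\eta_b\rangle$ for $a\in I_i$, and zero for $a\notin I_i$. Then $M_i\in\cK$ and $\rho_m(M_i)\leq\rho_m(\rB_i)$.

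For a word which is not closed, both sides of the trace formula vanish. For a closed word, the image of \eqref{eq:ring} under $\TPb$ is the integer $\tr(\rB_{i_1}\cdots\rB_{i_n})\in\pi_0R=W$. This image is an additive function of each of $c_{i_1},\ldots,c_{i_n}$. As $W$ is torsion-free, we may substitute \eqref{eq:expansion} and let $m$ tend to infinity. The result is
$$\tr(\rB_{i_1}\cdots\rB_{i_n})=\sum_{a_j\in I_{i_j}}(-1)^{\epsilon_{a_n}}\prod_{j\in\bbZ/n}p^{v_{a_j}}\langle\xi_{a_j},\eta_{a_{j+1}}\rangle\,,$$
where the Koszul sign comes from moving $\xi_{a_n}$ to the front. The right-hand side is $\str(M_{i_1}\cdots M_{i_n})$. \qed

\section{A noncommutative Borel--Dwork theorem}
No dg categories occur in this section. Given $M_1,\ldots,M_r\in\cK$ and a word $w$, write $M_w$ for the corresponding product.

\begin{theorem}\label{thm:BD}
Assume that the numbers $\tau(w):=\str(M_w)$ are integers and that $|\tau(w)|\leq\Lambda^{|w|}$ for some real number $\Lambda\geq1$.
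\begin{itemize}
\item[(i)] The $\bbQ$-algebra $\cN(\tau)$ is finite-dimensional and semi-simple, and the group $\cN(\tau)_\bbZ$ is finitely generated.
\item[(ii)] The form $\tau$ descends to $\cN(\tau)$. We have $\tau=\sum_j\mu_j\tr\circ\varrho_j$, where the $\varrho_j$ are the irreducible representations of $\cN(\tau)$ over $\overline{\bbQ}$ and the $\mu_j$ are integers.
\end{itemize}
\end{theorem}
For $r=1$, this follows from the criterion of Borel and Dwork \cite{Dwork}; see \cite{BCL} for its later history. The idea of estimating a Hankel determinant at two places is theirs. For $r\geq2$, finite-dimensionality of $\cN(\tau)$ means that $\sum_w\tau(w)w$ is a rational series in the sense of Sch\"utzenberger \cite{BR}. A different criterion for such rationality is due to Duchamp--Reutenauer \cite{DR}.

\subsection*{Proof of Theorem \ref{thm:BD}}
Let $\cE_n\subseteq\cK[1/p]$ be the $K$-span of the $M_w$ with $|w|\leq n$, so that $\cE_0=0$. Put $\cE_n^\circ:=\cE_n\cap\cK$ and $\cE^\circ:=\bigcup_n\cE_n^\circ$.

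\begin{lemma}\label{lem:shorten}
For every $m\geq1$ there is an integer $n_0$ such that, for all words $w$,
$$M_w\in\cE_{|w|-1}+p^{m\,e(|w|)}\cE^\circ_{|w|}\,,\qquad\text{where }e(n):=\max\{0,\lceil(n-n_0)/2\rceil\}\,.$$
\end{lemma}
\begin{proof}
By Lemma \ref{lem:twosided}, the submodule $\sum_{i,j}M_i\cE^\circ M_j$ of $\cE^\circ$ has finitely generated image in $\cK/p^m\cK$. So it is contained in $\cE^\circ_{n_0}+p^m\cK$ for some $n_0\geq2$. Let $n>n_0$ and $z\in\cE^\circ_{n-2}$, and write $M_izM_j=z'+p^mz''$ with $z'\in\cE^\circ_{n_0}$ and $z''\in\cK$. Then $z''=p^{-m}(M_izM_j-z')$ also lies in $\cE_n$. Therefore
$$M_i\,\cE^\circ_{n-2}\,M_j\subseteq\cE_{n-1}+p^m\cE^\circ_n\qquad(n>n_0)\,.$$
The lemma is trivial for $|w|\leq n_0$. For a longer word $w=x_iw'x_j$, it follows from this inclusion and from the case of $w'$.
\end{proof}

The dimension of $\cN(\tau)$ is the rank of the symmetric integer matrix $\mathsf{H}=(\tau(ww'))_{w,w'}$. Suppose that this rank is infinite. Choose $m$ with $p^m>((r+1)\Lambda)^8$, and let $n_0$ be as in Lemma \ref{lem:shorten}. That lemma yields the following property:
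\begin{itemize}
\item[$(\ast)$] The row $w$ of $\mathsf{H}$ is a $K$-linear combination of rows of shorter words, plus a row with entries in $p^{m\,e(|w|)}W$. The same holds for columns.
\end{itemize}

Enumerate the words in order of increasing length, and let $N\geq1$. Let $U$ consist of the first $N$ words whose row is not a linear combination of earlier rows. In the rank $N$ matrix formed by these rows, let $U'$ consist of the $N$ words whose column is not a linear combination of earlier columns. The minor $D$ with rows $U$ and columns $U'$ is a non-zero integer. Put $\ell:=\sum_{w\in U}|w|+\sum_{w\in U'}|w|$.

We first estimate $D$ at the prime $p$. For $w\in U$, the row of any shorter word is a combination of the rows of those elements of $U$ which precede $w$. By $(\ast)$, a unitriangular row operation over $K$ therefore makes each row $w\in U$ divisible by $p^{m\,e(|w|)}$. Hence $v_p(D)\geq m\sum_{w\in U}e(|w|)$. The same argument, applied to the columns restricted to $U$, gives $v_p(D)\geq m\sum_{w\in U'}e(|w|)$. Averaging, we obtain $v_p(D)\geq m(\ell-2Nn_0)/4$. There are only finitely many words of each length, so $\ell\geq4Nn_0$ for large $N$. For such $N$,
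$$|D|\geq p^{m\ell/8}>((r+1)\Lambda)^\ell\,.$$

We now estimate $D$ at infinity. Expanding the determinant gives $|D|\leq N!\,\Lambda^\ell$. There are at most $(r+1)^n$ words of length $\leq n$, so the $j^{\mathrm{th}}$ element $w$ of $U$ satisfies $j\leq(r+1)^{|w|}$. Thus $N!\leq(r+1)^\ell$ and $|D|\leq((r+1)\Lambda)^\ell$. This contradiction shows that $\cN(\tau)$ is finite-dimensional.

Pairing with a finite basis of words embeds $\cN(\tau)_\bbZ$ in a finite power of $\bbZ$, so this group is finitely generated. If $z\in\bbQ\langle x\rangle^+$ has nilpotent image in $\cN(\tau)$, then $\tau(z^n)=0$ for $n\gg0$, and so $\tau(z)=0$ by Lemma \ref{lem:Fredholm}. In particular, $\tau$ descends to $\cN(\tau)$. If $z$ lies in a nilpotent ideal of $\cN(\tau)$, then $\tau(zw)=0$ for all $w$, that is, $z=0$. Hence $\cN(\tau)$ is semi-simple.

Finally, $\cN(\tau)\otimes\overline{\bbQ}$ is a product of matrix algebras. On each factor, $\tau$ is a multiple $\mu_j$ of the matrix trace. Lift a rank one idempotent of that factor to $z\in\overline{\bbQ}\langle x\rangle^+$, and embed $\overline{\bbQ}$ in $\overline{K}$. Then $\tau(z^n)=\mu_j$ for all $n\geq1$, so $\mu_j\in\bbZ$ by Lemma \ref{lem:Fredholm}. \qed

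\section{Semi-simplicity}\label{sec:semi}
Here is the first main result.

\begin{theorem}\label{thm:algebra}
Let $S$ be a finite set of nuclear bimodules between arbitrary dg categories. Then $\cN_S$ is a finite-dimensional semi-simple $\bbQ$-algebra, the words in $S$ span a finitely generated subgroup of it, and $\tau_S$ is an integral linear combination of its absolutely irreducible characters.
\end{theorem}
\begin{proof}
Theorem \ref{thm:trace} and Lemma \ref{lem:growth} verify the hypotheses of Theorem \ref{thm:BD}.
\end{proof}

In order to assemble these algebras into a category, we need bounds which do not depend on $S$. A {\em nuclear pair} $(\cA,\rB)$ consists of a dg category $\cA$ and a nuclear bimodule $\rB\in\rep(\cA,\cA)$. If $\rB\in S$, let $e_\rB\in\cN_S$ be the {\em Fitting idempotent} of $\rB$. This is the unique idempotent polynomial in $\rB$, without constant term, such that $e_\rB\rB$ is invertible in $e_\rB\cN_Se_\rB$ and $\rB-e_\rB\rB$ is nilpotent. The second main result reads as follows.

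\begin{theorem}\label{thm:category}
\begin{itemize}
\item[(i)] Given nuclear pairs $(\cA,\rB)$ and $(\cA',\rB')$, the vector space
$$\Hom((\cA,\rB),(\cA',\rB')):=e_\rB\,\cN_S\,e_{\rB'}$$
is canonically independent of $S$, for all sufficiently large finite sets $S$.
\item[(ii)] Let $\NNum^\nuc(k)_\bbQ$ be obtained from the resulting category of nuclear pairs by adjoining finite direct sums and splitting idempotents. Then $\NNum^\nuc(k)_\bbQ$ is abelian semi-simple.
\item[(iii)] Equipping a smooth proper dg category with its diagonal bimodule defines a fully faithful functor $\NNum(k)_\bbQ\to\NNum^\nuc(k)_\bbQ$.
\end{itemize}
\end{theorem}
One should think of $(\cA,\rB)$ as the part of the numerical motive of $\cA$ on which $\rB$ is invertible. Semi-simplicity of numerical motives is due to Jannsen \cite{Jannsen} for smooth projective varieties. For smooth proper dg categories it was conjectured by Kontsevich, and proved by Marcolli--Tabuada \cite{MT} in characteristic zero and by Tabuada \cite[\S3]{Tab} in characteristic $p$. These proofs, like the abstract version of Andr\'e--Kahn \cite{AK}, start from a finite-dimensional realization. We kept Jannsen's observation that nilpotent elements have trace zero, but the finiteness now has an arithmetic origin.

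\subsection*{Proof of Theorem \ref{thm:category}}
\begin{proposition}\label{prop:uniform}
Put $\Lambda:=\gamma(\rB,\rB)\gamma(\rB',\rB')$, and choose $m\geq1$ with $p^m\geq\Lambda^2$. For every finite set $S$ containing $\rB$ and $\rB'$, we have
$$\dim_\bbQ e_\rB\,\cN_S\,e_{\rB'}\leq2\rho_m(\rB)\rho_m(\rB')\,.$$
\end{proposition}
\begin{proof}
Put $V:=e_\rB\cN_Se_{\rB'}$, $d:=\dim V$, and $\rho:=\rho_m(\rB)\rho_m(\rB')$. The operator $\Theta(z):=\rB z\rB'$ on $\cN_S$ restricts to an automorphism of $V$. It preserves the lattice $V\cap\cN(\tau_S)_\bbZ$, so $\det(\Theta|V)$ is a non-zero integer. By Lemma \ref{lem:growth}, we have $\tau_S(\Theta^n(w)w')=O(\Lambda^n)$ for any two words $w$ and $w'$. Since the trace pairing on $\cN_S$ is non-degenerate, the complex eigenvalues of $\Theta$ have absolute value at most $\Lambda$. Therefore $|\det(\Theta|V)|\leq\Lambda^d\leq p^{md/2}$.

Take the matrices of Theorem \ref{thm:trace}, and let $\cE^\circ$ be as in the proof of Theorem \ref{thm:BD}. Any polynomial relation among these matrices holds in $\cN_S\otimes K$, so we have a surjection $\cE^\circ[1/p]\to\cN_S\otimes K$. The image $\cO$ of $\cE^\circ$ is a $\Theta$-stable $W$-lattice, because it contains all words and pairs integrally with them. Since $\cE^\circ/p^m$ embeds in $\cK/p^m$, Lemma \ref{lem:twosided} shows that the image of $\Theta$ on $\cE^\circ/p^m$ is generated by $\rho$ elements. The same then holds on the quotient $\cO/p^m$, and on its submodule $(\cO\cap V_K)/p^m$. So at least $d-\rho$ of the elementary divisors of $\Theta$ on $\cO\cap V_K$ are divisible by $p^m$. We conclude that $p^{m(d-\rho)}\leq|\det(\Theta|V)|\leq p^{md/2}$, that is, $d\leq2\rho$.
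\end{proof}

Given $S\subseteq S'$, let $\cN_{S,S'}$ be the subalgebra of $\cN_{S'}$ generated by $S$. It surjects onto $\cN_S$. Algebra homomorphisms preserve Fitting idempotents, so we have maps
\begin{equation}\label{eq:zigzag}
e_\rB\,\cN_S\,e_{\rB'}\twoheadleftarrow e_\rB\,\cN_{S,S'}\,e_{\rB'}\hookrightarrow e_\rB\,\cN_{S'}\,e_{\rB'}\,.
\end{equation}
The dimension of $e_\rB\cN_Se_{\rB'}$ thus increases with $S$, and it is bounded by Proposition \ref{prop:uniform}. Once it is maximal, both maps in \eqref{eq:zigzag} are isomorphisms. All these maps are induced by the inclusions of free algebras. Hence the identifications are transitive, and compatible with products and with traces. This proves (i).

For large $S$, the endomorphism algebra of $\bigoplus_{i=1}^n(\cA_i,\rB_i)$ is the corner of the matrix algebra $\mathrm{M}_n(\cN_S)$ cut out by $\mathrm{diag}(e_{\rB_1},\ldots,e_{\rB_n})$. By Theorem \ref{thm:algebra}, this algebra and all its corners are finite-dimensional and semi-simple. An idempotent complete additive $\bbQ$-linear category with such endomorphism algebras is abelian semi-simple \cite[Lem.~2]{Jannsen}. This proves (ii).

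Let $\cA$ and $\cA'$ be smooth and proper, with diagonal bimodules $\Delta$ and $\Delta'$. Then $e_\Delta=\Delta$, and $\Delta\cN_S\Delta'$ is spanned by the composable words leading from $\cA$ to $\cA'$. Each such word defines an object of $\rep(\cA,\cA')$, and hence a morphism in $\NNum(k)_\bbQ$. By Example \ref{ex:nuclear}(iii), we may assume that $S$ contains bimodules spanning the finite-dimensional spaces of morphisms of $\NNum(k)_\bbQ$ between $\cA$ and $\cA'$, in both directions. A linear combination of words then vanishes in $\cN_S$ if and only if it is numerically trivial. This proves (iii). \qed

\section{Zeta functions of nuclear endomorphisms}
The {\em zeta function} of a nuclear pair $(\cA,\rB)$ is the series
$$Z(\rB;t):=\exp\Big(\sum_{n\geq1}\tr(\rB^n)\frac{t^n}{n}\Big)\in\bbQ\llbracket t\rrbracket\,.$$
The forms $\tau_S$ define a trace $\tau$ on $\End(\cA,\rB)$, so the same formula defines the zeta function of any element of this algebra. Let $\rf:=e_\rB\rB$, an automorphism of $(\cA,\rB)$. We come to the third main result.

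\begin{theorem}\label{thm:zeta}
Let $\cA$ be any dg category.
\begin{itemize}
\item[(i)] Given nuclear bimodules $\rB_1,\ldots,\rB_r\in\rep(\cA,\cA)$, there exist a finite-dimensional $\bbZ/2$-graded $\overline{\bbQ}$-vector space and even endomorphisms $T_1,\ldots,T_r$ of it such that, for every word,
$$\tr(\rB_{i_1}\cdots\rB_{i_n})=\str(T_{i_1}\cdots T_{i_n})\,.$$
\item[(ii)] For every nuclear $\rB\in\rep(\cA,\cA)$, the series $Z(\rB;t)$ is a quotient of two polynomials in $1+t\bbZ[t]$. Its degree is $-\tau(e_\rB)$.
\item[(iii)] There is a constant $\det(\rf)\in\bbQ^\times$ such that
$$Z(\rf^{-1};t^{-1})=(-t)^{\tau(e_\rB)}\det(\rf)\,Z(\rB;t)\,.$$
\end{itemize}
\end{theorem}
By Example \ref{ex:nuclear}, this applies to all perfect bimodules over a proper dg category, and to all pseudo-perfect bimodules over a smooth one. When $\cA$ is both smooth and proper, rationality and the functional equation are due to Tabuada \cite[\S4]{Tab}, who builds on Kahn's work \cite{Kahn} on multiplicities.

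\begin{proof}
By Theorem \ref{thm:algebra}, we can write $\tau_S=\sum_j\mu_j\tr\circ\varrho_j$ with $\mu_j\in\bbZ$. For (i), take $|\mu_j|$ copies of each $\varrho_j$, placed in even or odd degree according to the sign of $\mu_j$.

In particular, $Z(\rB;t)=\prod_\alpha(1-\alpha t)^{-\mu_\alpha}$, where $\alpha$ runs through the non-zero eigenvalues of the $\varrho_j(\rB)$ and the $\mu_\alpha$ are integers with sum $\tau(e_\rB)$. The $\alpha$ are algebraic integers, because the powers of $\rB$ span a finitely generated subgroup of $\cN_S$. Since $Z(\rB;t)$ has rational coefficients, $\mu_\alpha$ is constant on Galois orbits. This gives (ii).

Likewise, $Z(\rf^{-1};t)=\prod_\alpha(1-\alpha^{-1}t)^{-\mu_\alpha}$. Item (iii) follows, with $\det(\rf):=\prod_\alpha\alpha^{\mu_\alpha}$.
\end{proof}

\begin{example}[Finite Hochschild homology is not enough]
Let $A$ be the local ring $k[x]_{(x)}$. It is smooth, since its diagonal bimodule is the cone of $x\otimes1-1\otimes x$. Let $\rB$ be the bimodule of the endomorphism $\phi$ given by $1+x\mapsto(1+x)^{1+p^2}$. Then $HH(A;\rB^n)\simeq A/(\phi^n(x)-x)$ has finite dimension $p^{2+v_p(n)}$. If the associated zeta function were rational, this sequence would be a finite sum $\sum\mu_\alpha\alpha^n$. Being $O(n)$, it would then be bounded, which it is not. So in Theorem \ref{thm:zeta} it does not suffice to assume that the traces are defined. This is the mechanism behind Bridy's irrational Artin--Mazur zeta functions \cite{Bridy}.
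\end{example}

\begin{remark}[Characteristic zero]
Over a field of characteristic zero, rationality needs no arithmetic. The class of $\rC$ in $HH_\ast(\cL)\otimes HH_\ast(\cA)$ is a finite sum of tensors, so the analogue of Theorem \ref{thm:trace} holds with finite matrices. In characteristic $p$, that argument computes the traces only modulo $p$.
\end{remark}

\section{Hasse--Weil zeta functions}
Let now $k=\bbF_q$. The rationality theorem of \cite{Tab} specializes to the zeta functions of smooth proper schemes. Theorem \ref{thm:zeta} reaches all schemes of finite type, because of the following result.

\begin{proposition}\label{prop:Frobenius}
Let $X\subset\bbP^d$ be any hypersurface over $\bbF_q$, with $q$-Frobenius $F$. The endomorphism $F^\ast$ of $\perf_\dg(X)$ is nuclear, and $\tr((F^\ast)^n)=\#X(\bbF_{q^n})$.
\end{proposition}
\begin{proof}
The kernel of $F^\ast$ is $\cO_\Gamma$, where $\Gamma=\{(F(y),y)\}\subset X\times X$. Let $\kappa\colon X\times X\to X\times\bbP^d$ be the inclusion, which is that of a Cartier divisor. By Beilinson's resolution \cite{Beilinson}, the sheaf $\kappa_\ast\cO_\Gamma$ lies in the thick subcategory generated by the objects $L\boxtimes\cO(i)$ with $L\in\cD^b(\mathrm{coh}\,X)$. Each such $L$ defines the pseudo-perfect module ${\bf R}\Gamma(X,-\otimes^{\bf L}L)$. By Example \ref{ex:nuclear}(iv), it is enough to show that $\cO_\Gamma$ is a direct summand of ${\bf L}\kappa^\ast\kappa_\ast\cO_\Gamma$.

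We use the familiar splitting given by a first-order extension; compare \cite{AC}. Let $h$ be the equation of $X$, and $X'$ the hypersurface $h^2=0$. Since $h^2$ divides $h^q$, the Frobenius maps $X'$ into $X$. Its graph $\Gamma'\subset X\times\bbP^d$ gives an exact sequence
$$0\too\kappa_\ast\cO_\Gamma(-X)\stackrel{h}{\too}\cO_{\Gamma'}\too\kappa_\ast\cO_\Gamma\too0\,,$$
where the twist comes from the second factor. The extension class is adjoint to a morphism ${\bf L}\kappa^\ast\kappa_\ast\cO_\Gamma\to\cO_\Gamma(-X)[1]$. The source has two cohomology sheaves, namely $\cO_\Gamma$ in degree $0$ and $\cO_\Gamma(-X)$ in degree $-1$. In degree $-1$, our morphism is the connecting map of the exact sequence. It is surjective because $\kappa^\ast\cO_{\Gamma'}\simeq\cO_\Gamma$, and a surjection of line bundles is an isomorphism. Hence ${\bf L}\kappa^\ast\kappa_\ast\cO_\Gamma\simeq\cO_\Gamma\oplus\cO_\Gamma(-X)[1]$.

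The complex $HH(\perf_\dg(X);(F^\ast)^n)$ is the complex of functions on the derived fixed locus of $F^n$, that is, on the derived intersection of its graph with the diagonal. In a standard affine chart, $X$ is the derived fiber product $\bbA^d\times_{\bbA^1}\{0\}$, compatibly with Frobenius. Derived fixed loci commute with fiber products, and those of $F^n$ on $\bbA^d$, $\bbA^1$ and $\{0\}$ are finite \'etale over $k$. So the derived fixed locus on $X$ is a finite \'etale $k$-scheme, of degree $\#X(\bbF_{q^n})$.
\end{proof}

\begin{corollary}[Dwork \cite{Dwork}]
Every scheme of finite type over $\bbF_q$ has a rational zeta function.
\end{corollary}
\begin{proof}
By stratification and inclusion-exclusion, it suffices to treat projective hypersurfaces. For these, combine Proposition \ref{prop:Frobenius} with Theorem \ref{thm:zeta}(ii).
\end{proof}
The strategy is Dwork's: a $p$-adic trace formula followed by a rationality criterion. Theorem \ref{thm:zeta} shows that it needs neither commutativity nor a finite base field, and that the only property of the Frobenius which it uses is nuclearity.

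\begin{remark}[The cyclotomic Frobenius]
For a smooth proper dg category $\cA$ over $\bbF_q$, the space $TP_\ast(\cA)[1/p]$ also carries the cyclotomic Frobenius. Following Kontsevich \cite{Kontsevich} and Tabuada \cite{NCWeil}, one would like to know whether its eigenvalues are algebraic numbers. We do not settle this. That operator is not given by a bimodule, and we do not know the integrality of traces which Theorem \ref{thm:BD} would require.
\end{remark}

\section{Numerical Grothendieck groups}
Let $(\cA,\rB)$ be a nuclear pair. A class $\xi\in K_0(\cA)$ and a pseudo-perfect left $\cA$-module $L$ have an Euler pairing $\chi(\xi,L)\in\bbZ$, induced by $-\otimes^{\bf L}_\cA L$. Write $\xi\sim_\rB0$ if, for each $L$, we have $\chi(\xi\rB^n,L)=0$ for all sufficiently large $n$. The last main result is a finiteness statement for this relation.

\begin{theorem}\label{thm:K0}
There are integers $N\geq0$ and $\delta\neq0$ such that $K_0(\cA)/\!\sim_\rB$ embeds in $\bbZ[1/\delta]^N$. If $\rB\rB\simeq\rB$, then this group is free of finite rank.
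\end{theorem}
When $\cA$ is smooth and proper and $\rB$ is the diagonal, $\sim_\rB$ is numerical equivalence, and we recover the finite generation theorem of \cite[\S6]{Tab}.

\begin{proof}
Let ${\bf 1}$ be the nuclear pair $(k,k)$, and put $V:=\Hom({\bf 1},(\cA,\rB))$ and $N:=\dim V$. By Example \ref{ex:nuclear}(iii), all objects of $\cD_c(\cA)=\rep(k,\cA)$ and all pseudo-perfect left modules $L\in\rep(\cA,k)$ are nuclear. Traces are additive in triangles, so we obtain a homomorphism $K_0(\cA)\to V$, $\xi\mapsto\xi e_\rB$.

In any algebra $\cN_S$ containing the bimodules concerned, we have $\xi\rB^n=\xi e_\rB\rB^n$ for $n\gg0$. This element vanishes if and only if $\xi e_\rB=0$. Its vanishing can be tested against finitely many words leading from $\cA$ to $k$, and these are pseudo-perfect modules. Since $S$ can be enlarged to contain any given $L$, the kernel of our homomorphism consists exactly of the classes $\xi\sim_\rB0$.

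The automorphism $\rf$ acts on $V$ with a characteristic polynomial in $\bbZ[t]$, by Theorem \ref{thm:algebra}. Let $\delta$ be its determinant; if $\rB\rB\simeq\rB$, then $\delta=1$. On $V$ we have $\rf^{-1}=Q(\rf)$ for some $Q\in\bbZ[1/\delta][t]$. Hence, in each large $\cN_S$, we have $\xi e_\rB=\xi\rB^nQ(\rB)^n$ for $n\gg0$. It follows that $\tau(\xi e_\rB L)\in\bbZ[1/\delta]$ for all $\xi$ and $L$. Finally, choose $L_1,\ldots,L_N$ such that the linear forms $\tau(-\,L_i)$ are a basis of the dual of $V$. They define the required embedding.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} Y.~Andr\'e and B.~Kahn, {\em Nilpotence, radicaux et structures mono\"idales}. Rend. Sem. Mat. Univ. Padova {\bf 108} (2002), 107--291; erratum, {\bf 113} (2005), 125--128.

\bibitem{AC} D.~Arinkin and A.~C\u{a}ld\u{a}raru, {\em When is the self-intersection of a subvariety a fibration?} Adv. Math. {\bf 231} (2012), 815--842.

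\bibitem{Beilinson} A.~Beilinson, {\em Coherent sheaves on $\bbP^n$ and problems of linear algebra}. Funct. Anal. Appl. {\bf 12} (1978), 214--216.

\bibitem{BR} J.~Berstel and C.~Reutenauer, {\em Noncommutative rational series with applications}. Cambridge University Press, 2011.

\bibitem{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, {\em Topological Hochschild homology and integral $p$-adic Hodge theory}. Publ. Math. IH\'ES {\bf 129} (2019), 199--310.

\bibitem{BM} A.~Blumberg and M.~Mandell, {\em The strong K\"unneth theorem for topological periodic cyclic homology}. arXiv:1706.06846.

\bibitem{BCL} J.-B.~Bost and A.~Chambert-Loir, {\em Analytic curves in algebraic varieties over number fields}. arXiv:math/0702593.

\bibitem{Bridy} A.~Bridy, {\em Transcendence of the Artin--Mazur zeta function for polynomial maps of $\bbA^1(\overline{\bbF}_p)$}. Acta Arith. {\bf 156} (2012), 293--300.

\bibitem{DR} G.~Duchamp and C.~Reutenauer, {\em Un crit\`ere de rationalit\'e provenant de la g\'eom\'etrie non commutative}. Invent. Math. {\bf 128} (1997), 613--622.

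\bibitem{Dwork} B.~Dwork, {\em On the rationality of the zeta function of an algebraic variety}. Amer. J. Math. {\bf 82} (1960), 631--648.

\bibitem{Efimov} A.~Efimov, {\em Rigidity of the category of localizing motives}. Preprint, 2025.

\bibitem{Fuchs} L.~Fuchs, {\em Infinite abelian groups}, Vol.~I. Academic Press, 1970.

\bibitem{Jannsen} U.~Jannsen, {\em Motives, numerical equivalence, and semi-simplicity}. Invent. Math. {\bf 107} (1992), 447--452.

\bibitem{Kahn} B.~Kahn, {\em On the multiplicities of a motive}. Pure Appl. Math. Q. {\bf 5} (2009).

\bibitem{Kaledin1} D.~Kaledin, {\em Co-periodic cyclic homology}. arXiv:1509.08784.

\bibitem{Kaledin2} D.~Kaledin, {\em Trace theories, B\"okstedt periodicity and Bott periodicity}. arXiv:2004.04279.

\bibitem{Kaplansky} I.~Kaplansky, {\em Infinite abelian groups}. Revised edition, University of Michigan Press, 1969.

\bibitem{Keller} B.~Keller, {\em On differential graded categories}. International Congress of Mathematicians, Vol.~II, Eur. Math. Soc., 2006, 151--190.

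\bibitem{Kontsevich} M.~Kontsevich, {\em Notes on motives in finite characteristic}. Progr. Math. {\bf 270}, Birkh\"auser, 2009, 213--247.

\bibitem{Mao} Z.~Mao, {\em Equivariant aspects of de-completing cyclic homology}. arXiv:2410.05994.

\bibitem{MT} M.~Marcolli and G.~Tabuada, {\em Noncommutative motives, numerical equivalence, and semi-simplicity}. Amer. J. Math. {\bf 136} (2014), 59--75.

\bibitem{NS} T.~Nikolaus and P.~Scholze, {\em On topological cyclic homology}. Acta Math. {\bf 221} (2018), 203--409.

\bibitem{Serre} J.-P.~Serre, {\em Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}. Publ. Math. IH\'ES {\bf 12} (1962), 69--85.

\bibitem{ST} S.~Stolz and P.~Teichner, {\em Traces in monoidal categories}. Trans. Amer. Math. Soc. {\bf 364} (2012), 4425--4464.

\bibitem{book} G.~Tabuada, {\em Noncommutative motives}. University Lecture Series {\bf 63}, Amer. Math. Soc., 2015.

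\bibitem{Tab} G.~Tabuada, {\em Noncommutative motives in positive characteristic and their applications}. arXiv:1707.04248.

\bibitem{NCWeil} G.~Tabuada, {\em Noncommutative Weil conjecture}. arXiv:1808.00950.

\end{thebibliography}

\end{document}
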